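# A short Fourier proof of stable ODE blowup for semilinear wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donninger and Schörkhuber proved that the ODE blowup of the focusing wave equation is stable under radial perturbations in $H^{(d+1)/2}\times H^{(d-1)/2}$, for odd $d\ge5$ and superconformal powers. We give a short proof without spectral theory. The linear analysis consists of one elementary estimate for a scalar ODE and Plancherel's theorem. The proof works in every dimension and for every power, and it improves the rate of convergence.

## 1. Introduction

We consider real solutions of
$$u_{tt}-\Delta u=F(u):=|u|^{p-1}u,\qquad x\in\mathbb R^d,\quad p>1.\tag{1.1}$$
Put
$$a=\frac2{p-1},\qquad b=a+1,\qquad c=(ab)^{1/(p-1)},\qquad s_p=\frac d2-a .$$
The *ODE blowup* is the solution $u_T^*(t)=c(T-t)^{-a}$. We write $u[t]=(u(t,\cdot),u_t(t,\cdot))$, $B_R=\{|x|<R\}$, $B=B_1$, and
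$$\Gamma_T=\{(t,x):0\le t<T,\ |x|\le T-t\}.$$
As in [DS17], the *blowup time at the origin* of given data is the supremum of all $T$ for which they have a solution in $\Gamma_T$. Solutions are meant in the Duhamel sense, recalled in Section 2.

**Theorem 1.** *Let $d\ge1$, $p>1$ and $T_0>0$, let $k>d/2$ be an integer, and let*
$$0<\omega\le1,\qquad \omega<k-s_p.\tag{1.2}$$
*If $M$ is large enough and $\delta>0$ is small enough, the following holds. Let $(u_0,u_1)$ be radial data with*
$$\|(u_0,u_1)-u^*_{T_0}[0]\|_{H^k\times H^{k-1}(B_{T_0+\delta})}<\delta/M .$$
*Then their blowup time at the origin $T$ lies in $[T_0-\delta,T_0+\delta]$. There is a unique solution $u$ in $\Gamma_T$ with these data. It is radial, and for $0\le t<T$ and $j=1,\dots,k$,*
$$\begin{aligned}
(T-t)^{a}\,\|u(t)-u_T^*(t)\|_{L^\infty(B_{T-t})}&\lesssim (T-t)^\omega,\\
(T-t)^{-s_p}\,\|u(t)-u_T^*(t)\|_{L^2(B_{T-t})}&\lesssim (T-t)^\omega,\\
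(T-t)^{j-s_p}\,\|u[t]-u_T^*[t]\|_{\dot H^j\times\dot H^{j-1}(B_{T-t})}&\lesssim (T-t)^\omega .
\end{aligned}\tag{1.3}$$

For $j\ge2$ the term $u_T^*[t]$ can be omitted, since it is constant in $x$. Throughout, implicit constants depend only on $d,p,k,\omega,T_0$.

### Previous results

The main theorem of Donninger and Schörkhuber [DS17] is the case
$$d\ge5\text{ odd},\qquad p>\tfrac{d+3}{d-1},\qquad k=\tfrac{d+1}2,\qquad\omega=\min\{a,1\}-\varepsilon .$$
It followed their work in three dimensions [DS12, DS14, DS16]. Merle and Zaag [MZ] treated subconformal powers using a Lyapunov functional.

Ostermann [O] proved stability without symmetry for all $d$, all $p>1$ and all integers $k>d/2$, also in wider cones, with the same rate $\min\{a,1\}-\varepsilon$. Liu [Liu] studied the family of Lorentz boosted profiles through a spectral equivalence. Wallauch [Wa] reached the critical regularity for the radial quintic equation by Strichartz estimates. Kadar and Li [KL] proved stability of the whole blowup surface by energy methods. Their theorem requires more than $d/2+202b$ derivatives, so it does not contain the theorem of [DS17].

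The proofs in [DS17] and [O] rest on the spectral theory of a non-selfadjoint operator. They have five linear steps:

1. Construct an adapted inner product and prove that it gives the Sobolev norm up to equivalence.
2. Verify the hypotheses of the Lumer–Phillips theorem.
3. Find the unstable eigenvalues from a hypergeometric equation.
4. Determine the ranges of the Riesz projections.
5. Pass from the spectrum to a growth bound.

### What is new

We replace all five steps by Lemma 3 and Proposition 4. The linearization of (1.1) at $u_T^*$ has a potential that depends *only on time*. We therefore solve it on all of $\mathbb R^d$ by the Fourier transform, and restrict to the cone afterwards.

A wave of frequency $\xi$ behaves like a free wave until $T-t\approx1/|\xi|$. After that it behaves like the wave of frequency zero. Waves in the first stage are small after rescaling, because $k>s_p$. Waves in the second stage are nearly constant across the cone, and they add up to the mode that shifts $T$.

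The method also improves the rate in [DS17] and [O]. In the setting of [DS17] we have $k-s_p=a+\frac12$, so their theorem holds with $\varepsilon=0$. In fact it holds with $\omega=1$ if $p<5$, and with every $\omega<a+\frac12$ if $p\ge5$.

Sections 2–4 contain the complete proof of Theorem 1. Section 5, which is not needed for it, removes the symmetry assumption and recovers the second theorem of [DS17].

**Credit.** The nonlinear step is the Lyapunov–Perron argument with adjustment of $T$ from [DS16, DS17], which we give in full. Splitting at "time × frequency $=1$" is a standard device for Euler–Poisson–Darboux equations and for waves near cosmological singularities; see for example [Wi, Li]. I have not found it applied to this stability theorem. Estimating the *free* flow in a cone by extension and rescaling appears, for example, in [Wa].

**Background used.** Besides Plancherel's theorem, Gronwall's inequality and the contraction principle, the proof of Theorem 1 uses only the following textbook facts [AF, So].

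- There is a bounded linear extension operator $H^k(B)\to H^k(\mathbb R^d)$. For $k>d/2$, the space $H^k(B)$ is a Banach algebra and embeds in $L^\infty(B)$.
- The linear wave equation with a potential that is a smooth function of $t$ is well posed in $H^k\times H^{k-1}(\mathbb R^d)$ for $k\ge1$. It has propagation speed at most one and obeys Duhamel's formula.

## 2. Solutions in a cone

Let $\mathcal H=H^k(B)\times H^{k-1}(B)$, with norm $\|\cdot\|$, and define the dilation
$$(D_sf)(y)=\big(s^af_1(sy),\,s^{b}f_2(sy)\big).$$
The *similarity form* of a function $u$ on $\Gamma_T$ is
$$\Psi(\tau)=D_{T-t}u[t]\big|_B,\qquad T-t=Te^{-\tau}.$$
The similarity form of $u_T^*$ is the constant $\Psi_*=(c,ac)$.

Since $ap=a+2$, we have $\kappa:=F'(c)=b(b+1)$. The linearization of (1.1) at $u_1^*$ is
$$w_{tt}-\Delta w=\kappa(1-t)^{-2}w .\tag{2.1}$$
Given $f\in\mathcal H$, extend it to $\mathbb R^d$ by a fixed bounded linear extension operator. Solve (2.1) on $[0,1)\times\mathbb R^d$ with these data, and put
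$$S(\tau)f=D_sw[1-s]\big|_B,\qquad s=e^{-\tau}.$$
Define $S_0(\tau)$ in the same way from the free wave equation. Both are strongly continuous families of bounded operators on $\mathcal H$, for every integer $k\ge1$. By finite speed of propagation they do not depend on the extension. In particular they preserve radial symmetry. We write
$$(S*G)(\tau)=\int_0^\tau S(\tau-\sigma)G(\sigma)\,d\sigma .$$

Let $U(t)$ be the free wave propagator, and let $T-t'=Te^{-\sigma}$. Scaling gives $D_{T-t}U(t-t')=S_0(\tau-\sigma)D_{T-t'}$ on $B$. Hence the usual Duhamel formula for (1.1) in $\Gamma_T$ reads
$$\Psi=S_0\Psi(0)+S_0*\big(0,F(\Psi_1)\big).\tag{2.2}$$
We call $u$ a *solution in $\Gamma_T$* if $\Psi\in C([0,\infty),\mathcal H)$ and (2.2) holds. The integral always makes sense in $H^1\times L^2(B)$. For the solutions we construct, it converges in $\mathcal H$.

This is the definition used in [DS17]. There $S_0$ is introduced through its generator, but the operators are the same. They agree on smooth radial data, where both give the classical free wave, and hence on all radial data by density.

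Put $Vf=(0,\kappa f_1)$. Duhamel's formula for (2.1) reads $Sf=S_0f+S_0*(VSf)$. By Fubini's theorem, for continuous $G$,
$$\Phi=Sf+S*G\quad\Longrightarrow\quad\Phi=S_0f+S_0*(V\Phi+G).\tag{2.3}$$

**Lemma 2.** *A solution in $\Gamma_T$ is determined by its data. If it is unbounded, then $T$ is the blowup time at the origin.*

*Proof.* Let $\Psi,\tilde\Psi$ solve (2.2) with the same data. On a compact $\tau$-interval their first components are bounded in $L^\infty$. Since $F$ is locally Lipschitz, on that interval
$$\|F(\Psi_1)-F(\tilde\Psi_1)\|_{L^2(B)}\le C\|\Psi_1-\tilde\Psi_1\|_{L^2(B)}.$$
Gronwall's inequality in $H^1\times L^2(B)$ gives $\Psi=\tilde\Psi$.

A solution in $\Gamma_{T'}$ with $T'>T$ restricts to a bounded solution in $\Gamma_T$. So uniqueness implies the second claim. ∎

## 3. The linearized flow

Let $g=(1,b)$. For $\xi\in\mathbb R^d$ write $\lambda=\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. With $s=1-t$, the spatial Fourier transform of (2.1) is
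$$W''+|\xi|^2W=\kappa s^{-2}W,\qquad 0<s\le1.\tag{3.1}$$

**Lemma 3.** *Let $W$ solve (3.1), and put*
$$A=|W(1)|+\lambda^{-1}|W'(1)|,\qquad m=(m_1,m_2)=s^a\,(W,\,-sW').$$
*Then $\gamma=\lim_{s\to0}s^bW(s)$ exists. Uniformly in $\xi$ and $s\in(0,1]$,*
$$|m_1|+(s\lambda)^{-1}|m_2|\lesssim s^aA\qquad\text{if }s\lambda\ge1,\tag{3.2}$$
$$|\gamma|\lesssim\lambda^{-b}A,\tag{3.3}$$
$$|m-s^{-1}\gamma g|\lesssim s\lambda^{1-a}A\qquad\text{if }s\lambda\le1.\tag{3.4}$$

*Proof.* **The range $s\ge1/\lambda$.** The energy $E=|W|^2+\lambda^{-2}|W'|^2$ satisfies
$$|E'|=2\lambda^{-2}(1+\kappa s^{-2})\,|\operatorname{Re}(\overline WW')|\le\lambda^{-1}(1+\kappa s^{-2})E .$$
The coefficient on the right has integral at most $1+\kappa$ over $[1/\lambda,1]$. So $E\lesssim A^2$ there, which is (3.2).

**The range $s\le1/\lambda$.** Since $\kappa=b(b+1)$, the function $h=s^bW$ satisfies
$$(s^{-2b}h')'=-|\xi|^2s^{-2b}h .$$
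Let $K$ be the value of $|h|+\lambda^{-1}|h'|$ at $s=1/\lambda$. By the first step, $K\lesssim\lambda^{-b}A$.

Fix $s_1\in(0,1/\lambda)$ and let $Q=\max_{[s_1,1/\lambda]}|h|$. For $s\in[s_1,1/\lambda]$, integrate the equation from $s$ to $1/\lambda$. Using $b>1$, we get
$$|h'(s)|\le(s\lambda)^{2b}\lambda K+\frac{s\lambda^2}{2b-1}\,Q\le s\lambda^2(K+Q).$$
A second integration gives $Q\le K+\frac12(K+Q)$, so $Q\le3K$. Since $s_1$ was arbitrary,
$$|h|\le3K,\qquad|h'|\le4s\lambda^2K\qquad\text{on }(0,1/\lambda].$$
Hence $\gamma=h(0+)$ exists and satisfies (3.3), and
$$|h-\gamma|+s|h'|\lesssim s^2\lambda^{2-b}A=s^2\lambda^{1-a}A .$$
Since $m=s^{-1}(h,\ bh-sh')$, this gives (3.4). ∎

**Proposition 4.** *Let $k\ge1$ be an integer and assume (1.2). There is a bounded linear map $\ell=(\ell_0,\ell_1):\mathcal H\to\mathbb R\times\mathbb R^d$, independent of $\omega$, such that for all $f\in\mathcal H$ and $\tau\ge0$,*
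$$\big\|S(\tau)f-\big(e^\tau\ell_0(f)+\ell_1(f)\cdot y\big)g\big\|\lesssim e^{-\omega\tau}\|f\|.\tag{3.5}$$
*Moreover, $\ell\big((z_0+z_1\cdot y)g\big)=(z_0,z_1)$ for all $(z_0,z_1)\in\mathbb R\times\mathbb R^d$, and $\ell_1(f)=0$ for radial $f$.*

*Proof.* Write the solution that defines $S(\tau)f$ as $w(1-s,x)=\int W(s,\xi)e^{ix\cdot\xi}d\xi$, in the $L^2$ sense. Apply Lemma 3 for each $\xi$. With $s=e^{-\tau}$,
$$(S(\tau)f)(y)=\int m(s,\xi)\,e^{is\xi\cdot y}\,d\xi .$$
We have
$$\|\lambda^kA\|_{L^2}\lesssim\|f\|,\qquad\int\lambda^{\omega-a}A\,d\xi\lesssim\|f\|.\tag{3.6}$$
The first bound is Plancherel's theorem. The second follows from it by Cauchy–Schwarz, because $k+a-\omega>d/2$.

Define
$$\ell_0(f)=\int\gamma\,d\xi,\qquad\ell_1(f)=\int i\xi\,\gamma\,d\xi .$$
These are bounded linear maps by (3.3) and (3.6). They are real because $\gamma(-\xi)=\overline{\gamma(\xi)}$. The difference in (3.5) equals $I_1-I_2+I_3$, where
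$$\begin{aligned}
I_1&=\int_{s\lambda\le1}\Big[(m-s^{-1}\gamma g)\,e^{is\xi\cdot y}+s^{-1}\gamma\,\big(e^{is\xi\cdot y}-1-is\xi\cdot y\big)g\Big]d\xi,\\
I_2&=\int_{s\lambda>1}\gamma\,(s^{-1}+i\xi\cdot y)\,g\,d\xi,\\
I_3&=\int_{s\lambda>1}m\,e^{is\xi\cdot y}\,d\xi .
\end{aligned}$$

For $s\lambda\le1$, as functions of $y$,
$$\|e^{is\xi\cdot y}\|_{C^k(\overline B)}\lesssim1,\qquad\|e^{is\xi\cdot y}-1-is\xi\cdot y\|_{C^k(\overline B)}\lesssim(s\lambda)^2 .$$
By (3.3) and (3.4), the integrand of $I_1$ therefore has norm $\lesssim(s\lambda)\lambda^{-a}A$. The integrand of $I_2$ has norm $\lesssim\lambda|\gamma|\lesssim\lambda^{-a}A$. Since $\min\{s\lambda,1\}\le(s\lambda)^\omega$, (3.6) gives
$$\|I_1\|+\|I_2\|\lesssim s^\omega\int\lambda^{\omega-a}A\,d\xi\lesssim s^\omega\|f\| .$$

We estimate $I_3$ on all of $\mathbb R^d$. For $s\lambda>1$ we have $\langle s\xi\rangle\lesssim s\lambda$. So Plancherel's theorem and (3.2) give
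$$\|I_3\|\lesssim s^{-d/2}\,\big\|(s\lambda)^k|m_1|+(s\lambda)^{k-1}|m_2|\big\|_{L^2(s\lambda>1)}\lesssim s^{k-s_p}\|\lambda^kA\|_{L^2}\lesssim s^\omega\|f\| .$$
This proves (3.5).

The function $(1-t)^{-b}(z_0+z_1\cdot x)$ solves (2.1). Hence
$$S(\tau)\big[(z_0+z_1\cdot y)g\big]=(e^\tau z_0+z_1\cdot y)g,$$
and comparison with (3.5) as $\tau\to\infty$ gives the stated value of $\ell$. Finally, if $f$ is radial then $S(\tau)f$ is even in $y$. Taking the odd part in (3.5) and letting $\tau\to\infty$ gives $\ell_1(f)=0$. ∎

## 4. Proof of Theorem 1

By scaling we may assume $T_0=1$. Let $M\ge1$ and $\delta\le\frac12$.

**The equation for the perturbation.** For small $f\in\mathcal H$ put
$$N(f)=\big(0,\ F(c+f_1)-F(c)-\kappa f_1\big)=\Big(0,\ c^p\sum_{n\ge2}\binom pn(f_1/c)^n\Big).$$
This power series converges near $0$ in the Banach algebra $H^k(B)$. So for small $f,\tilde f$,
$$\|N(f)-N(\tilde f)\|\lesssim\big(\|f\|+\|\tilde f\|\big)\|f-\tilde f\|.\tag{4.1}$$
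The constant $\Psi_*$ solves (2.2). By (2.3), $\Psi_*+\Phi$ is therefore the similarity form of a solution in $\Gamma_T$ with data $(u_0,u_1)$, provided that
$$\Phi=Sf_T+S*N(\Phi),\qquad f_T:=D_T(u_0,u_1)|_B-\Psi_* .\tag{4.2}$$

Put $v=(u_0,u_1)-u_1^*[0]$. For $|T-1|\le\delta$ we have, in $\mathcal H$,
$$f_T=D_Tv+\big(c(T^a-1),\ ac(T^b-1)\big)=ac(T-1)g+O(\delta/M+\delta^2).\tag{4.3}$$
In particular $\|f_T\|\lesssim\delta$. The map $T\mapsto f_T$ is continuous, because dilations are strongly continuous on Sobolev spaces.

**A contraction.** Let $R(\tau)f=S(\tau)f-e^\tau\ell_0(f)g$. For radial $f$, Proposition 4 gives $\|R(\tau)f\|\lesssim e^{-\omega\tau}\|f\|$.

Let $X$ be the Banach space of continuous $\Phi:[0,\infty)\to\mathcal H$ with radial values and finite norm $\|\Phi\|_X=\sup_\tau e^{\omega\tau}\|\Phi(\tau)\|$. For small $\Phi\in X$ define
$$\mathcal K_T(\Phi)(\tau)=R(\tau)f_T+\big(R*N(\Phi)\big)(\tau)-g\int_\tau^\infty e^{\tau-\sigma}\ell_0\big(N(\Phi(\sigma))\big)\,d\sigma .$$
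We have
$$\int_0^\tau e^{-\omega(\tau-\sigma)}e^{-2\omega\sigma}d\sigma+\int_\tau^\infty e^{\tau-\sigma}e^{-2\omega\sigma}d\sigma\lesssim e^{-\omega\tau}.$$
Together with (4.1), this gives a constant $C_0$, independent of $\delta$, $M$ and $T$, such that
$$\|\mathcal K_T(0)\|_X\le C_0\delta,\qquad\|\mathcal K_T(\Phi)-\mathcal K_T(\tilde\Phi)\|_X\le C_0\big(\|\Phi\|_X+\|\tilde\Phi\|_X\big)\|\Phi-\tilde\Phi\|_X .$$
For small $\delta$, the map $\mathcal K_T$ is thus a $\frac12$-contraction of the ball $\|\Phi\|_X\le2C_0\delta$ into itself. Its fixed point $\Phi_T$ satisfies $\|\Phi_T-\Phi_{T'}\|_X\lesssim\|f_T-f_{T'}\|$, so it depends continuously on $T$.

**The choice of $T$.** By the definition of $R$, the fixed point equation is
$$\Phi_T=Sf_T+S*N(\Phi_T)-e^\tau\theta(T)g,$$
where
$$\theta(T)=\ell_0(f_T)+\int_0^\infty e^{-\sigma}\ell_0\big(N(\Phi_T(\sigma))\big)\,d\sigma .$$
The function $\theta$ is continuous. By (4.1), (4.3) and $\ell_0(g)=1$,
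$$\theta(T)=ac(T-1)+O(\delta/M+\delta^2).$$
For $M$ large and $\delta$ small, $\theta(1-\delta)<0<\theta(1+\delta)$. So $\theta(T)=0$ for some $T\in(1-\delta,1+\delta)$. For this $T$, the function $\Phi_T$ solves (4.2).

**Conclusion.** We have found a radial solution $u$ in $\Gamma_T$ with the given data and
$$\big\|D_{T-t}\big(u[t]-u_T^*[t]\big)\big\|=\|\Phi_T(\tau)\|\le2C_0\delta\Big(\frac{T-t}T\Big)^\omega .\tag{4.4}$$
A change of variables gives
$$\|(D_sf)_1\|_{\dot H^j(B)}=s^{j-s_p}\|f_1\|_{\dot H^j(B_s)}\qquad(0\le j\le k),$$
$$\|(D_sf)_2\|_{\dot H^{j-1}(B)}=s^{j-s_p}\|f_2\|_{\dot H^{j-1}(B_s)}\qquad(1\le j\le k).$$
So (4.4) and the embedding $H^k(B)\subset L^\infty(B)$ give (1.3). The first estimate in (1.3) shows that $u$ is unbounded. By Lemma 2, $u$ is unique and $T$ is the blowup time at the origin. ∎

## 5. Two complements

### 5.1. Data without symmetry

Proposition 4 needs no symmetry. The additional modes $(z_1\cdot y)g$ come from the Lorentz boosted solutions
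$$u^*_{T,\beta}(t,x)=c\,(1-|\beta|^2)^{a/2}\,(T-t+\beta\cdot x)^{-a}.$$
Choosing $T$ and $\beta$ simultaneously, as in [O], we recover Ostermann's stability estimates in the light cone, with a rate that is better when $p>3$.

**Theorem 5.** *If $\omega<1$, Theorem 1 holds with the word "radial" deleted and with $u_T^*$ in (1.3) replaced by $u^*_{T,\beta}$, for some $|\beta|\lesssim\delta$.*

*Proof.* Again let $T_0=1$. The similarity form of $u^*_{T,\beta}$ is $\Psi_*+q_\beta$. Here $q_\beta$ is independent of $\tau$, is smooth in $\beta$, and satisfies
$$q_\beta=-ac(\beta\cdot y)g+O(|\beta|^2).$$
For $z=(T-1,\beta)$ with $|z|\le\delta$, put
$$f_z=f_T-q_\beta,\qquad N_\beta(f)=N(q_\beta+f)-N(q_\beta).$$
By (2.3), if $\Phi=Sf_z+S*N_\beta(\Phi)$, then $\Psi_*+q_\beta+\Phi$ solves (2.2) with the required data. By (4.3) and Proposition 4,
$$\ell(f_z)=acz+O(\delta/M+\delta^2).$$
The map $N_\beta$ vanishes at $0$ and has Lipschitz constant $O(\delta)$ on balls of radius $O(\delta)$ about $0$. Since $N$ has a bounded second derivative near $0$, we also have
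$$\|N_\beta(f)-N_{\tilde\beta}(f)\|\lesssim|\beta-\tilde\beta|\,\|f\|.\tag{5.1}$$

Let $P(\tau)f=(e^\tau\ell_0(f)+\ell_1(f)\cdot y)g$. These operators are uniformly bounded for $\tau\le0$. Now put $R=S-P$. Since $\omega<\min\{1,k-s_p\}$, Proposition 4 gives $\|R(\tau)\|\lesssim e^{-\omega'\tau}$ for some $\omega'>\omega$.

Drop radial symmetry from the definition of $X$, and set
$$\mathcal K_z(\Phi)(\tau)=R(\tau)f_z+\big(R*N_\beta(\Phi)\big)(\tau)-\int_\tau^\infty P(\tau-\sigma)N_\beta(\Phi(\sigma))\,d\sigma .$$
We have $\|\mathcal K_z(0)\|_X\le C_1\delta$ for a constant $C_1$, and
$$\int_0^\tau e^{-\omega'(\tau-\sigma)}e^{-\omega\sigma}d\sigma+\int_\tau^\infty e^{-\omega\sigma}d\sigma\lesssim e^{-\omega\tau}.$$
So for small $\delta$, the map $\mathcal K_z$ is a $\frac12$-contraction of the ball of radius $2C_1\delta$. Its fixed point $\Phi_z$ is continuous in $z$ by (5.1). It satisfies
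$$\Phi_z=Sf_z+S*N_\beta(\Phi_z)-\big(e^\tau\theta_0(z)+\theta_1(z)\cdot y\big)g,$$
where, with $G=N_\beta(\Phi_z)$,
$$\theta(z)=\ell(f_z)+\int_0^\infty\big(e^{-\sigma}\ell_0(G(\sigma)),\ \ell_1(G(\sigma))\big)\,d\sigma=acz+O(\delta/M+\delta^2).$$
For $M$ large and $\delta$ small, the continuous map $z\mapsto z-\theta(z)/(ac)$ sends the ball $|z|\le\delta$ into itself. By Brouwer's theorem, $\theta$ has a zero. The conclusion follows as in Section 4. ∎

### 5.2. The cubic equation with one derivative less

The second theorem of [DS17] concerns radial data for $p=3$, odd $d\ge5$ and $k=(d-1)/2$. It asserts the conclusion of Theorem 1, without the $L^\infty$ estimate, for every $\omega<\frac12$.

Here $k-s_p=\frac12$, so Proposition 4 applies. Apart from the $L^\infty$ estimate, we used $k>d/2$ only to control the nonlinearity and in Lemma 2. In its place we use the Sobolev product law [RS, Chapter 4]: multiplication is bounded from $H^{r_1}\times H^{r_2}$ to $H^{r_1+r_2-d/2}$ on $\mathbb R^d$ if $r_1,r_2<d/2$ and $r_1+r_2>0$. Applying it twice to extensions gives
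$$\|\phi_1\phi_2\phi_3\|_{H^{k-1}(B)}\lesssim\prod_{i=1}^3\|\phi_i\|_{H^k(B)} .$$
This yields (4.1), and it yields uniqueness by Gronwall's inequality in $\mathcal H$.

Finally, $H^k(B)\subset L^{2d}(B)$, so (4.4) gives $\|u(t)\|_{L^{2d}(B_{T-t})}\simeq(T-t)^{-1/2}$. This norm would stay bounded for a solution in a larger cone. Hence $T$ is the blowup time at the origin, and the second theorem follows.
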